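# Tight Algorithms for All Finite-Valued CSPs Parameterized by Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be a finite constraint language whose cost functions are finite-valued, except for an arbitrary, possibly empty, family of crisp unary constraints (hard lists). We define an integer $c_\Gamma$ and show that it is the optimal base of the running time of $\mathrm{VCSP}(\Gamma)$ parameterized by treewidth.

1. An instance $I$ with a tree decomposition $\mathcal T$ of width $\mathsf{tw}$ can be solved in time $(c_\Gamma)^{\mathsf{tw}}\cdot(|I|+|\mathcal T|)^{O(1)}$.
2. If $c_\Gamma\ge2$, then no smaller base is possible under the Primal Treewidth SETH.

Greilhuber, Marx, Osipov, Piecyk, Rzążewski, and Živný [arXiv 2026] proved this when $\Gamma$ contains *all* hard lists. We remove that assumption, and thereby refine the entire dichotomy of Thapper and Živný [J. ACM 2016] for finite-valued languages.

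Without lists, the domain cannot be shrunk by inspecting one variable at a time. We instead improve an assignment repeatedly along edges of a polytope. Some of these edges can be found by linear programming. We find the others with the ellipsoid method, using a rounding procedure that moves a fractional solution into lists of size $c_\Gamma$ at arbitrarily small extra cost.

## 1 Introduction

A *constraint language* $\Gamma$ over a finite domain $D$ is a finite set of cost functions $f\colon D^r\to\mathbb Q_{\ge0}\cup\{\infty\}$. The *valued constraint satisfaction problem* $\mathrm{VCSP}(\Gamma)$ asks to minimize a sum of functions from $\Gamma$, each applied to a tuple of variables and multiplied by a positive rational weight. A cost function is *finite-valued* if it avoids $\infty$. A *hard list* is a unary function with values in $\{0,\infty\}$, and we identify it with the set that it allows.

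The boundary between tractable and NP-hard languages is known. It was found for conservative languages by Kolmogorov and Živný [KZ13] and for finite-valued languages by Thapper and Živný [TZ16]. The general case follows from [KO15, KKR17] and the CSP dichotomy [Bul17, Zhu20]. These theorems do not compare the NP-hard languages with each other.

**Treewidth.** The *primal graph* of an instance joins two variables if they share a constraint. Given a tree decomposition of this graph of width $\mathsf{tw}$, dynamic programming takes time $|D|^{\mathsf{tw}}$ times a polynomial. Following Lokshtanov, Marx, and Saurabh [LMS18], one asks for the smallest base that can replace $|D|$.

Esmer, Focke, Marx, and Rzążewski [EFMR24] answered this for the edge-deletion version of list homomorphism. Greilhuber et al. [GMO+26] extended their answer to all languages consisting of finite-valued functions and all hard lists. They also treated finite-valued languages with all unary costs. Both works depend on restricting variables to arbitrary subsets of $D$. Dropping lists can be a serious obstacle: the classification of graph homomorphism without lists by Okrasa and Rzążewski [OR21] assumes two conjectures from algebraic graph theory.

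**Main result.** Call $\Gamma$ *finite-valued up to lists* if each of its functions is finite-valued or a hard list. No particular list needs to be present.

The *sorts* of $\Gamma$ are $D$ and the nonempty intersections of its hard lists. The sort of a variable is the set of values that its hard lists allow. A choice of a nonempty subset $L^*\subseteq L$ for every sort $L$ is *sufficient* if every feasible instance has an optimal assignment in which the variables of each sort $L$ take values in $L^*$. A *core* is an inclusion-minimal sufficient choice. Without lists, this is the usual core [HKP14, TZ16].

Fix a core, and let every variable range over one of the sets $L^*$. Consider nonnegative weighted sums of finite-valued functions of $\Gamma$, whose arguments may be variables or core elements. Let $\mathcal E$ consist of the functions obtained from such sums by minimizing over auxiliary variables and adding a constant. We define $c_\Gamma$ as the largest size of a subset $S$ of some $L^*$ such that a function $g\in\mathcal E$ on $L^*\times L^*$ satisfies
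$$\operatorname{argmin} g=\{(a,b)\in S^2: a\ne b\}.$$
If there is no such set, we put $c_\Gamma=1$.

**Theorem 1.1.** *Let $\Gamma$ be a fixed language that is finite-valued up to lists.*

1. *Given an instance $I$ of $\mathrm{VCSP}(\Gamma)$ and a tree decomposition $\mathcal T$ of its primal graph of width $\mathsf{tw}$, an optimal assignment can be computed deterministically in time $(c_\Gamma)^{\mathsf{tw}}\cdot(|I|+|\mathcal T|)^{O(1)}$.*
2. *If $c_\Gamma\ge2$ and tw-SETH holds, then for no $\varepsilon>0$ can the problem be solved in time $(c_\Gamma-\varepsilon)^{\mathsf{tw}}\cdot(|I|+|\mathcal T|)^{O(1)}$. Under pw-SETH, the same is true for path decompositions.*

When $\Gamma$ contains all hard lists, $c_\Gamma$ equals the constant of [GMO+26] (Proposition A.1), so we recover their main theorem. New cases include weighted edge-deletion homomorphism without lists for every fixed graph or digraph, and minimum $0$-extension for every fixed finite rational metric. Crisp constraints of arity two or more remain outside our scope.

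The lower bound is a routine gadget reduction. The upper bound comes from the following statement, which does not involve treewidth.

**Theorem 1.2.** *Let $\Gamma$ be a fixed language that is finite-valued up to lists. Then $\mathrm{VCSP}(\Gamma)$ can be solved in deterministic polynomial time with an oracle that minimizes the input objective, plus given unary costs, over a given product of lists of size at most $c_\Gamma$.*

**Comparison with the conservative case.** Theorem 1.1 does not follow by adding the missing lists. For every $k\ge2$, there is a language with $c_\Gamma=2$ whose base becomes $k+1$ when they are added (Example A.2). The preprocessing of [GMO+26] does not suffice either. It deletes a value only if that value is never the unique best response to the neighbors of a variable, and in the same example it may delete nothing.

We do reuse several ideas from [GMO+26]: moves, blocks, additive equivalence, and the use of Boolean gadgets to select among unary costs. Cores with constants come from [HKP14, TZ16], and the geometric view of expressible unary functions and their two-element sets of minimizers goes back to [TZ16]. Our outer loop is the maximum-ratio augmentation of Schulz and Weismantel [SW02]. Our use of the ellipsoid method follows the round-or-cut scheme of Carr, Fleischer, Leung, and Phillips [CFLP00]. The main new ingredients are Theorems 5.1 and 6.1.

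**Article structure.** Section 2 outlines the proof, and Section 3 contains preliminaries. Section 4 introduces edges and blocks. Sections 5 and 6 treat the two kinds of blocks, and Section 7 proves the main theorems.

**AI usage.** This paper, including its proofs, was produced by an AI system.

## 2 Technical Overview

Call two assignments an *edge* if they are the only minimizers of some function in $\mathcal E$. From any nonoptimal assignment $x$, some edge $\{x,y\}$ closes an inverse-polynomial fraction of the gap to the optimum. It therefore suffices to find a comparably good improvement. The pairs $\{x_v,y_v\}$ on which an edge changes all belong to one *block*. A block is *reversing* if disequality can be expressed on its pairs.

**Nonreversing blocks.** Suppose that $x$ is optimal for a suitably perturbed instance. Restrict each variable to the values reachable from $x_v$ along nonreversing edges. We show that the basic linear programming relaxation of this restriction is exact, even if the language is NP-hard. The proof splits the objective into a reversing and a nonreversing part, and shows that the latter has a symmetric optimum in a covering instance. Linear programming then recovers the desired edge.

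**Reversing blocks.** Here we must optimize over the *stars* formed by each $x_v$ and its neighbors in the block. A star can be much larger than $c_\Gamma$. Certain subsets of a star, called *faces*, contain at most $c_\Gamma$ essentially different values. Every nonface $T$ yields an exchange inequality: if several assignments use the values of $T$ at $v$, then these values can be changed without increasing the total cost. The inequality is valid provided that the assignments lie in a common face at every other variable.

The difficulty is that nonfaces can occur at many variables at once. As an illustration, take the star $\{-,0,+\}$ with center $0$ and nonface $\{-,+\}$, where the exchange resets both values to $0$. Suppose that two assignments have opposite signs everywhere. Reset the first from left to right and the second from right to left. At the two moments when $v$ is reset, every other variable is $0$ in one of the assignments, so the exchange inequality applies.

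In general, a fractional hitting set of the nonfaces determines the order of exchanges, and Brouwer's theorem balances their rates. The result is a random map from each star into a face. Applied to a cheap fractional solution, it gives either small lists containing a cheap assignment or a violated valid inequality.

## 3 Preliminaries

**Treewidth and pathwidth.** The *tw-SETH* states that for no $\varepsilon>0$ can 3-SAT be solved in time $(2-\varepsilon)^w$ times a polynomial, given a tree decomposition of width $w$ of the primal graph. The *pw-SETH* is the same statement for path decompositions. Both follow from the SETH for clauses of unbounded size; see [GMO+26] for their present status.

**Theorem 3.1** ([IY15, Lam25a, Lam25b]; see the proof of [GMO+26, Lemma 5.6]). *Assume tw-SETH and let $\varepsilon>0$. Given a tree decomposition of width $w$, Max Cut cannot be solved in time $(2-\varepsilon)^w$ times a polynomial. For $q\ge3$, $q$-Coloring cannot be solved in time $(q-\varepsilon)^w$ times a polynomial. Under pw-SETH, the same holds for path decompositions.*

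**Cores.** We regard distinct sorts as disjoint, by taking copies of their elements.

**Lemma 3.2.** *There is an instance $G$ of $\mathrm{VCSP}(\Gamma)$ with one variable $p_a$ for each core element $a$, of the same sort as $a$, such that:*

1. *the assignment $p_a\mapsto a$ is optimal;*
2. *every optimal assignment $p_a\mapsto\sigma(a)$ satisfies $f(\sigma(\bar a))=f(\bar a)$ for all finite-valued $f\in\Gamma$ and all tuples $\bar a$ of core elements;*
3. *if such a $\sigma$ takes its values in the core, then it is a permutation.*

*Proof.* By minimality, for each core element $a$ there is an instance whose optimal core assignments all use $a$. If $a$ is alone in its set $L^*$, one variable suffices. Take the disjoint union of these instances, fix an optimal core assignment, and identify the variables that receive the same value. Every optimal core assignment of the resulting instance is surjective, and hence a permutation.

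Now add all constraints $f(p_{a_1},\dots,p_{a_r})$, for finite-valued $f\in\Gamma$, with small generic positive rational weights. Optimal core assignments remain permutations. By genericity, all optimal assignments $\sigma$, in the core or not, have the same vector $(f(\sigma(\bar a)))_{f,\bar a}$. Choose an optimal core assignment $\sigma_0$ and rename $p_a$ as $p_{\sigma_0(a)}$. ∎

Any second core contains an optimal assignment $\sigma$ of $G$. By item 2, the image of $\sigma$ is sufficient, so $\sigma$ is onto. By symmetry it is a cost-preserving bijection. Hence $c_\Gamma$ does not depend on the choice of core. From now on, *sort* means one of the sets $L^*$.

**Expressible functions.** It is convenient to allow real weights and constants in the definition of $\mathcal E$. The next lemma, a standard consequence of the construction behind [CCC+13], shows that this creates no new sets of minimizers.

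**Lemma 3.3.** *The members of $\mathcal E$ on a fixed product of sorts form a rational polyhedral cone. Its rational members can be expressed with rational weights.*

*Proof.* Suppose that the product has $m$ tuples. Given a gadget, fix an optimal extension of each tuple, and identify auxiliary variables that agree in all $m$ extensions. This does not change the expressed function. We may therefore index the auxiliary variables by the $m$-tuples over each sort, and require that the $j$th projection be an optimal extension of the $j$th input. Only finitely many constraints are possible on these variables. The requirement is a finite homogeneous system of rational linear inequalities in their weights. The expressed function is a rational linear image of the weights and the additive constant. ∎

All members of $\mathcal E$ take finite values. Thus a large multiple of a unary $u\in\mathcal E$ restricts an auxiliary variable to $\operatorname{argmin}u$. We use this without further comment.

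**Unary functions.** For a sort, let $K$ be the cone of unary members of $\mathcal E$, let $W$ be its linear span, and let $K^\circ$ be the interior of $K$ in $W$. The sort will be clear from context. We have $K+K^\circ\subseteq K^\circ$. If $u\in K^\circ$ and $w\in W$, then $u+\varepsilon w\in K^\circ$ for all small $\varepsilon$.

Fixing all variables of $G$ except $p_a$ to their intended values gives a member of $K$ whose unique minimizer is $a$. In particular, $W$ separates the elements of the sort. After perturbing, shifting, and scaling, we can fix an injective, integer-valued function
$$\ell_a\in K^\circ\qquad\text{with}\qquad \ell_a(a)=0<\ell_a(b)\quad\text{for all }b\ne a.$$
For tuples $x,y$, put $\ell_x(y)=\sum_v\ell_{x_v}(y_v)$.

A function is *separable* if it has the form $\sum_v w_v(x_v)$ with all $w_v\in W$. It is *robust* if it has the form $g(x)+\sum_v u_v(x_v)$ with $g\in\mathcal E$ and all $u_v\in K^\circ$.

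**Instances.** In Sections 5 and 6, an *instance* is a sum $f=\sum_C f_C$ of members of $\mathcal E$, each applied to a tuple of distinct variables. We write $v\in C$ if $v$ occurs in $C$. In algorithmic statements, the $f_C$ are tables of bounded arity. An instance is *robust* if each variable has a unary constraint from $K^\circ$. A *section* $f_C(\cdot,z)$ is obtained by fixing all arguments but one to a *context* $z$.

A *local distribution* $\mu$ is a feasible point of the basic linear programming relaxation. It consists of a distribution $\mu_v$ for each variable and, for each $C$, a distribution $\mu_C$ on tuples with marginals $\mu_v$. Its cost is $f(\mu)=\sum_C\mathbb E_{\mu_C}f_C$. Assignments are the $0/1$-valued local distributions. We also write $u(Q)$ for the expectation of a unary function $u$ under a distribution $Q$.

## 4 Edges and Moves

An *edge* is a set of two tuples, or of two elements, that equals $\operatorname{argmin}g$ for some $g\in\mathcal E$. Minimizing over coordinates shows that every two-element projection of an edge is an edge.

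**Lemma 4.1.** *Let $f$ be robust, let $O=\operatorname{argmin}f$, and let $U$ be separable. The minimizers of $U$ on $O$ are the minimizers of a robust function. The set $O$ is connected by edges. From every point of $O$, some path of edges in $O$ leads to a minimizer of $U$ on $O$ and strictly decreases $U$ at each step.*

*Proof.* For small $\varepsilon>0$, the function $f+\varepsilon U$ is robust and has the required minimizers. Now regard each tuple as a linear functional on the space of separable functions. Every $y\in O$ is a vertex of the polytope $\operatorname{conv}O$, since it uniquely minimizes $\ell_y$. By the first statement, the edges of this polytope are edges in our sense. The other statements are standard properties of the graph of a polytope. ∎

**Lemma 4.2.** *Let $f$ and $U$ be robust, with $U$ separable, and let $z$ minimize $U$. Suppose that $z$ is the only minimizer of $U$ or that $f$ is separable. Then some path of edges leads from $z$ to a minimizer of $f$ and strictly decreases both $f$ and $f-U$ at each step. Each point of the path minimizes $f_t=(1-t)U+tf$ for some $t\in[0,1]$.*

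*Proof.* Start with $t=0$, and suppose that we have reached a point of $O_t=\operatorname{argmin}f_t$, where $t<1$. On $O_t$, the function $f-U$ agrees with a separable function. For $t>0$ it equals $-U/t$ plus a constant, and for $t=0$ we use the hypothesis. By Lemma 4.1, we can walk to a minimizer of $f-U$ on $O_t$. This also decreases $f=f_t+(1-t)(f-U)$. The endpoint remains optimal until the next breakpoint of $t\mapsto\min f_t$, where we repeat the argument. There are finitely many breakpoints. ∎

Taking $U=\ell_a$ and $f=\ell_b$ shows that every sort is connected by edges.

**Blocks.** For edges $\{a,b\}$ and $\{c,d\}$ between elements, write $(a,b)\leadsto(c,d)$ if the two ordered pairs are equal or $\{(a,c),(b,d)\}$ is an edge. This is our version of a *move*. The relation is reflexive and symmetric. It is transitive because we can add two witnessing functions and minimize over their common variable. It is also preserved by reversing both pairs.

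A *block* is the union of an equivalence class and its reversal. It is *reversing* if these two classes coincide, and *nonreversing* otherwise. Edges inherit these names from their blocks. In each nonreversing block, we declare one of the two classes *positive*.

If $\{x,y\}$ is an edge between tuples, then all pairs $(x_v,y_v)$ with $x_v\ne y_v$ lie in one class. So this edge also belongs to a single block.

**Lemma 4.3** (cf. [GMO+26, Lemma 4.6]). *Let $\{a,b\}$ and $\{c,d\}$ be edges, and let $g\in\mathcal E$ satisfy $g(a,c)+g(b,d)<g(a,d)+g(b,c)$. Then some $g'\in\mathcal E$ has $\operatorname{argmin}g'=\{(a,c),(b,d)\}$ and $g'(a,d)=g'(b,c)$. In particular, $(a,b)\leadsto(c,d)$.*

*Proof.* Nonnegative multiples of $\ell_a$ and $\ell_b$ realize any cost difference between $a$ and $b$, and likewise for $c$ and $d$. Add such unary terms so that the values at $(a,c)$ and $(b,d)$ agree, as do those at $(a,d)$ and $(b,c)$. This preserves the strict inequality. Finally, add large unary penalties outside the two edges. ∎

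Consequently, for every binary $g\in\mathcal E$,
$$g(\cdot,c)-g(\cdot,d)\text{ is constant on }\{a,b\}\text{ if the edges }\{a,b\},\{c,d\}\text{ lie in different blocks.}\tag{1}$$

## 5 Nonreversing Blocks

For an element $a$, let $\Phi(a)$ be the set of elements reachable from $a$ along nonreversing edges.

**Theorem 5.1.** *Let $x$ be an optimal assignment of a robust instance $f$. If $\mu$ is a local distribution with each $\mu_v$ supported on $\Phi(x_v)$, then $f(\mu)\ge f(x)$.*

### 5.1 Splitting the Objective

On each sort, let $W_{\mathsf N}$ be spanned by the constants and the functions $g(\cdot,c)-g(\cdot,d)$, where $g\in\mathcal E$ is binary and $\{c,d\}$ is a nonreversing edge. Define $W_{\mathsf R}$ in the same way from reversing edges. Put
$$\eta(a)=(w(a))_{w\in W_{\mathsf N}},\qquad \pi(a)=(w(a))_{w\in W_{\mathsf R}}.$$
By (1), reversing edges preserve $\eta$ and nonreversing edges preserve $\pi$.

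A context can be changed one coordinate and one edge at a time. Hence two sections of a member of $\mathcal E$ at the same argument differ by a member of $W_{\mathsf N}+W_{\mathsf R}$. If the contexts are joined coordinatewise by nonreversing paths, then the difference lies in $W_{\mathsf N}$.

**Lemma 5.2.** *Every $g\in\mathcal E$ is the sum of a function of the $\eta$-values of its arguments, a function of their $\pi$-values, and real-valued unary functions.*

*Proof.* Extend $g$ multilinearly to formal linear combinations of elements. Fix an element $o$ in each sort. By connectivity, each element can be written as $a=o+n_a+r_a$. Here $n_a$ is a sum of differences $c-d$ along nonreversing edges, and $r_a$ is such a sum along reversing edges.

Expand $g$ accordingly. By (1), terms containing both an $n$-entry and an $r$-entry vanish. Terms with at most one entry other than $o$ are unary or constant.

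Consider a term with at least two $n$-entries, as a function of the argument $a$ in one of these positions. It is a linear combination of expressions $g'(n_a,c-d)$, where $g'\in\mathcal E$ is binary and $\{c,d\}$ is nonreversing. By (1), such an expression equals $g'(a-o,c-d)$, which depends only on $\eta(a)$. The terms with at least two $r$-entries are treated symmetrically. ∎

The unary terms need not split on the whole sort. They do split on the values that can occur in an optimum. The proof is a local-to-global additivity argument of a kind familiar from utility theory [CW93].

**Lemma 5.3.** *Let $u\in K^\circ$ and $\Omega=K^\circ\cap(u+W_{\mathsf N}+W_{\mathsf R})$. There are functions $p,q$ such that $u(a)=p(\eta(a))+q(\pi(a))$ whenever $a$ minimizes some member of $\Omega$.*

*Proof.* The set $X=\{(\alpha,\beta)\in W_{\mathsf N}\times W_{\mathsf R}:u+\alpha+\beta\in K^\circ\}$ is open and convex. On it, define the concave function $\psi(\alpha,\beta)=\min(u+\alpha+\beta)$.

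Let $(\alpha,\beta),(\alpha,\beta')\in X$. By Lemma 4.2, every minimizer of $u+\alpha+\beta$ is joined to a minimizer of $u+\alpha+\beta'$ by edges on which $\beta-\beta'$ is nonconstant, and conversely. These edges are reversing, so the two sets of minimizers have the same $\eta$-values. The one-sided derivative of $\psi(\cdot,\beta)$ at $\alpha$ in direction $\alpha'$ is the minimum of $\alpha'$ over the minimizers. It is therefore the same for $\beta$ and $\beta'$. Thus $\psi(\cdot,\beta)-\psi(\cdot,\beta')$ is constant on the convex set where both functions are defined.

The domains of the functions $\psi(\cdot,\beta)$ form an open cover of the projection of $X$ to $W_{\mathsf N}$. This projection is convex, hence simply connected, so the functions glue together up to additive constants. We obtain $\psi(\alpha,\beta)=\psi_1(\alpha)+\psi_2(\beta)$ on $X$. Both summands are locally concave, and hence concave on the respective projections of $X$.

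If $a$ minimizes $u+\alpha+\beta$, then $(\alpha,\beta)$ maximizes
$$[\psi_1(\alpha')-\alpha'(a)]+[\psi_2(\beta')-\beta'(a)]$$
over $(\alpha',\beta')\in X$, and the maximum is $u(a)$. As $X$ is open, each bracket is at a local maximum, which is global by concavity. The maximum of the first bracket depends only on $\eta(a)$, and that of the second only on $\pi(a)$. ∎

**Lemma 5.4.** *Each sort has a function $\theta\in W_{\mathsf N}$ such that $\theta(a)\le\theta(b)$ for every positive edge $(a,b)$, with equality only if $\eta(a)=\eta(b)$.*

*Proof.* The space $W_{\mathsf N}$ is spanned by the constants and finitely many functions $\alpha=g(\cdot,c)-g(\cdot,d)$ with $(c,d)$ positive. If $\alpha(a)>\alpha(b)$ for a positive edge $(a,b)$, then Lemma 4.3 gives $(a,b)\leadsto(d,c)$, which is impossible. Let $\theta$ be the sum of these functions $\alpha$. ∎

### 5.2 Exactness of the Relaxation

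*Proof of Theorem 5.1.* A *local sum* at $v$ is a function $\sum_{C\ni v}f_C(\cdot,z^C)$, where each constraint may have its own context. There are finitely many local sums. Add to the unary constraints a small multiple of $\ell_x$, followed by a much smaller generic separable function. The instance remains robust, $x$ remains optimal, and all local sums become injective. By continuity, it suffices to treat this case. We may also assume that $\mu$ is rational.

Let $u_v$ be the local sum at $v$ in context $x$, and put $\Omega_v=K^\circ\cap(u_v+W_{\mathsf N}+W_{\mathsf R})$. This convex set contains all local sums at $v$. Call a value *relevant* at $v$ if it minimizes a member of $\Omega_v$, and *exposed* if it is the unique minimizer of one. An assignment is relevant or exposed if all its values are.

**A covering instance.** We use the standard realization of a local distribution by an assignment of a cover; compare [KOT+12]. Let $m$ be a common denominator of $\mu$. For each $v$, let $a_v(1),\dots,a_v(m)$ list values with frequencies $\mu_v$. For each $C$, choose permutations $\varphi_{C,v}$ of $[m]$ such that the tuples $(a_v(\varphi_{C,v}(j)))_{v\in C}$, for $j\in[m]$, have frequencies $\mu_C$.

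The instance $J$ has a variable $(v,\sigma)$ for each $v$ and each permutation $\sigma$ of $[m]$. For each $C$ and $\sigma$, it has a copy of $f_C$ on the variables $(v,\varphi_{C,v}\sigma)$, $v\in C$. It has the following properties.

- Each copy of $v$ lies in exactly one copy of each constraint containing $v$.
- Right multiplication gives automorphisms that act transitively on the copies of each variable.
- The assignment $(v,\sigma)\mapsto a_v(\sigma(1))$ has cost $m!\,f(\mu)$.

Apply Lemma 5.2 to every $f_C$. The total unary term at $v$ differs from $u_v$ by a function of $\eta$ plus a function of $\pi$. By Lemma 5.3, it therefore splits on relevant values. So on relevant assignments we have
$$f=f^{\mathsf N}+f^{\mathsf R},\qquad J=J^{\mathsf N}+J^{\mathsf R}.$$
Here the terms of $f^{\mathsf N}$ depend only on $\eta$, the terms of $f^{\mathsf R}$ depend only on $\pi$, and $J^{\mathsf N},J^{\mathsf R}$ consist of the $m!$ copies of these terms.

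**Optimal assignments minimize the nonreversing part.** We claim that
$$J^{\mathsf N}(z)\ge J^{\mathsf N}(z^*)\quad\text{if $z$ is exposed and $z^*$ is optimal for $J$.}\tag{2}$$
Let $U$ be a sum of members of the sets $\Omega_v$, one for each variable of $J$, whose unique minimizer is $z$. Lemmas 4.2 and 4.1 give a path of edges from $z$ to $z^*$ along which $J$ never increases. Each of its points minimizes some $(1-t)U+tJ$. The sections of this function lie in the sets $\Omega_v$, so the point is relevant.

A reversing step preserves $J^{\mathsf N}$. A nonreversing step preserves $J^{\mathsf R}$ and therefore cannot increase $J^{\mathsf N}$. This proves (2). The same argument applies to $f$.

**A symmetric optimum.** Let $O$ consist of the optimal assignments of $J$ that minimize $\sum_{v,\sigma}\theta(z_{(v,\sigma)})$. By Lemma 4.1, $O$ is connected by edges. Its reversing edges preserve $\eta$. A nonreversing edge can be oriented so that all its changing coordinates are positive. Since the sum of $\theta$ is constant on $O$, Lemma 5.4 shows that this edge also preserves $\eta$.

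Thus all members of $O$ have the same $\eta$-values. Pick $z^*\in O$. As $O$ is invariant under the automorphisms, $\eta(z^*_{(v,\sigma)})$ does not depend on $\sigma$. The assignment $y_v=z^*_{(v,\mathrm{id})}$ is exposed, because each of its values minimizes an injective local sum. By (2) for $f$,
$$J^{\mathsf N}(z^*)=m!\,f^{\mathsf N}(y)\ge m!\,f^{\mathsf N}(x).\tag{3}$$

**The restricted optimum.** Let $z$ minimize $J$ subject to $z_{(v,\sigma)}\in\Phi(x_v)$ for all $v,\sigma$. Then $J(z)\le m!\,f(\mu)$.

The local sum $u$ at $(v,\sigma)$ in context $z$ satisfies $u-u_v\in W_{\mathsf N}$. Lemma 4.2 joins the minimizer $x_v$ of $u_v$ to the unique minimizer of $u$ by edges on which $u-u_v$ is nonconstant. These edges are nonreversing. Hence the minimizer of $u$ lies in $\Phi(x_v)$, and it must equal $z_{(v,\sigma)}$. So $z$ is exposed.

Finally, $\pi$ is constant on each $\Phi(x_v)$, which gives $J^{\mathsf R}(z)=m!\,f^{\mathsf R}(x)$. Together with (2) and (3), this yields $m!\,f(\mu)\ge J(z)\ge m!\,f(x)$. ∎

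## 6 Reversing Blocks

Fix a reversing block $B$. For an element $o$, let $A_o$ be the set of all $a$ such that $\{o,a\}$ is an edge of $B$. The *star* of $o$ is $A_o\cup\{o\}$. An assignment is *locally optimal* if no change of a single variable lowers its cost.

**Theorem 6.1.** *Let $f$ be an instance with integer tables, and let $x$ be locally optimal. A minimizer of $f$ over the product of the stars of the values $x_v$ can be found in polynomial time, using an oracle that minimizes $f$ over products of lists of size at most $c_\Gamma$.*

### 6.1 Faces and Exchange Inequalities

Fix an edge $P=\{0,1\}$ of $B$. The following fact is known [CJŽ08; GMO+26, Lemma 4.7]. We include its short proof.

**Lemma 6.2.** *Every real-valued function on $P^k$ is the restriction of a member of $\mathcal E$.*

*Proof.* We have all unary functions on $P$. Since $B$ is reversing, Lemma 4.3 gives the indicator $[s=t]$. We also have $[s\ne t]=\min_{z\in P}(2[s=z]+[z=t])$. This gives all quadratic polynomials. For literals $l_1,\dots,l_k$,
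$$-l_1\cdots l_k=\min_{z\in P}\,z\,(k-1-l_1-\dots-l_k).$$
Every function on $P^k$ is a constant plus a nonnegative combination of these. ∎

A finite family $(u_i)$ of unary functions on one sort is *controllable* if there are $g\in\mathcal E$ and tuples $\zeta^i\in P^k$ such that each $u_i-g(\cdot,\zeta^i)$ is constant.

**Lemma 6.3.**

1. *Let $(u_i)$ be controllable. For each $\xi\in P^m$, let $w_\xi$ be the pointwise minimum of some of the $u_i$, each shifted by an arbitrary constant. Then some $g'\in\mathcal E$ has $g'(\cdot,\xi)=w_\xi$ for all $\xi\in P^m$.*
2. *The controllable families with a given index set form a rational polyhedral cone. It contains $(u,\dots,u)$ for every $u\in K$.*

*Proof.* Add dummy coordinates to make the $\zeta^i$ distinct. For item 1, take $g'(a,\xi)=\min_{\zeta\in P^k}(g(a,\zeta)+h(\zeta,\xi))$. By Lemma 6.2, we can choose $h$ to supply the desired shifts and to be very large on all unwanted pairs. By item 1, the tuples $\zeta^i$ can be fixed in advance. Item 2 then follows from Lemma 3.3. ∎

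Let $W_B$ be the set of differences $u_1-u_2$ of controllable pairs. These pairs form a cone that is closed under swapping, so $W_B$ is a linear subspace of $W$. It contains the constants.

**Lemma 6.4.**

1. *Members of $W_B$ are constant on edges outside $B$. If $\{c,d\}$ is an edge of $B$ and $g\in\mathcal E$ is binary, then $g(\cdot,c)-g(\cdot,d)\in W_B$.*
2. *If $u\in K^\circ$ and $\alpha_1,\dots,\alpha_m\in W_B$, then $(Mu+\alpha_i)_i$ is controllable for all large $M$.*
3. *There is an equivalence relation $\equiv_B$ such that $W_B$ consists of all functions that are constant on its classes.*

*Proof.* The first assertion follows from (1) by changing the control tuple one bit at a time. The second is immediate if $(c,d)=(0,1)$. Otherwise, some $h\in\mathcal E$ has minimizers $(c,0)$ and $(d,1)$, and we use $\min_z(g(\cdot,z)+Mh(z,\zeta))$ for large $M$.

For item 2, write $\alpha_i=u_1-u_2$ for a controllable pair. For large $M$ we have $Mu-u_2\in K$, so $(Mu+\alpha_i,Mu)$ is controllable. Hence so is the family with $Mu+\alpha_i$ in position $i$ and $Mu$ elsewhere. Sum these families over $i$.

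Apply item 2 to $\alpha_1,\alpha_2,0$. By Lemma 6.3, the pair $(Mu+\min(\alpha_1,\alpha_2),Mu)$ is controllable. Thus $W_B$ is closed under pointwise minimum. A linear space of functions on a finite set that has this property and contains the constants is of the form in item 3. ∎

Suppose that $a\equiv_B a'$ lie in the star of $o$. Then they are *additively equivalent*: for every $g\in\mathcal E$, the difference $g(a,z)-g(a',z)$ does not depend on $z$. To see this, change one coordinate of $z$ along an edge. If the edge is in $B$, use Lemma 6.4. Otherwise, apply (1) to the edges joining $a$ and $a'$ to $o$.

**Definition 6.5 (Faces).** A set $T\subseteq A_o$ is a *face* at $o$ if $T\cup\{o\}\subseteq\operatorname{argmin}u$ for some $u\in K^\circ$. Otherwise, it is a *nonface*.

Every nonface has at least two elements. Indeed, $\ell_o$ witnesses the empty face. For $\{a\}$, take a positive combination of $\ell_o$ and $\ell_a$ that is constant on $\{o,a\}$, and add a large penalty outside this edge.

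**Lemma 6.6.**

1. *If $T$ is a face at $o$, then $T\cup\{o\}$ meets at most $c_\Gamma$ classes of $\equiv_B$.*
2. *Let $g\in\mathcal E$. For each argument $j$ other than the first, let $T_j$ be a face at an element $o_j$ of the corresponding sort. Then the sections $g(\cdot,z)$ with all $z_j\in T_j\cup\{o_j\}$ form a controllable family.*

*Proof.* Let $u$ witness that $T$ is a face. From each $\equiv_B$-class meeting $\operatorname{argmin}u$, select the element of $\operatorname{argmin}u$ with the smallest value of $\ell_o$. Let $S$ be the selected set, so $o\in S$. Let $\chi_b\in W_B$ be the indicator of the class of $b$.

For $M\gg M'\gg1$, the family $(Mu-M'\chi_b+\ell_o)_{b\in S}$ is controllable, and its member indexed by $b$ is uniquely minimized at $b$. Hence there are $h\in\mathcal E$ and distinct codes $\zeta^b\in P^k$ such that $h(\cdot,\zeta^b)$ is zero at $b$ and positive elsewhere.

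Let $h'$ be zero on pairs of distinct codes and very large on the rest of $P^k\times P^k$. If $|S|\ge2$, the function
$$(a,a')\mapsto\min_{\zeta,\zeta'\in P^k}\bigl(h(a,\zeta)+h(a',\zeta')+h'(\zeta,\zeta')\bigr)$$
is minimized exactly on the pairs of distinct elements of $S$. Thus $|S|\le c_\Gamma$, proving item 1.

For $b\in S\setminus\{o\}$ and large $M$, the function $Mu-\ell_o(b)\chi_b+\ell_o\in K$ has exactly the minimizers $o$ and $b$. This edge lies in $B$, because $\chi_b$ is not constant on it. So $S$ lies in the star of $o$, and each element of $T\cup\{o\}$ is additively equivalent to an element of $S$.

For item 2, construct $S_j$ and $h_j$ in this way for each $T_j$. Up to additive constants, it suffices to obtain the sections with $z_j\in S_j$. They are given by $\min_z\bigl(g(\cdot,z)+M\sum_jh_j(z_j,\zeta_j)\bigr)$ for large $M$. ∎

**Lemma 6.7 (Exchange inequality).** *Let $T$ be a nonface at $o$. There are rational distributions $Q_{T,a}$ on the star of $o$, one for each $a\in T$, and numbers $r_T(b)\ge0$ with the following properties. Every controllable family $(u_a)_{a\in T\cup\{o\}}$ satisfies*
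$$\sum_{a\in T}\bigl(u_a(Q_{T,a})-u_a(a)\bigr)\le-\sum_b r_T(b)\bigl(u_o(b)-u_o(o)\bigr),\tag{4}$$
*where $b$ ranges over the sort of $o$. Moreover, $\gamma_T:=\sum_{a\in T}\bigl(\ell_o(a)-\ell_o(Q_{T,a})\bigr)>0$.*

*Proof.* Let $Z$ consist of $o$ and its neighbors along edges of all blocks. Suppose that some controllable family satisfies
$$(u_a+\ell_o)(a)\le(u_a+\ell_o)(b)\qquad\text{for all }a\in T\cup\{o\},\ b\in Z.$$
By Lemma 6.3, the function $w=\ell_o+\min_a\bigl(u_a-(u_a+\ell_o)(a)\bigr)$ lies in $K^\circ$. It is nonnegative on $Z$ and zero on $T\cup\{o\}$. If $o$ did not minimize $w$, then Lemma 4.2 with $U=\ell_o$ would give a neighbor of $o$ with negative value. So $T$ is a face, a contradiction.

The displayed system is therefore infeasible over the polyhedral cone of controllable families. By Farkas' lemma, there are rational $\kappa(a,b)\ge0$ such that every controllable family satisfies
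$$\sum_{a,b}\kappa(a,b)\bigl(u_a(b)-u_a(a)\bigr)\le0,\qquad\text{while}\qquad\sum_{a,b}\kappa(a,b)\bigl(\ell_o(b)-\ell_o(a)\bigr)<0.$$

Remove the row $a=o$ and record it as $r_T(b)=\kappa(o,b)$, with $r_T=0$ outside $Z$. If $b\in Z$ lies outside the star, Lemma 6.4 gives $u_a(b)=u_a(o)+(u_o(b)-u_o(o))$. For such $b$ and each $a\in T$, move the weight $\kappa(a,b)$ to $\kappa(a,o)$ and also add it to $r_T(b)$. These operations only regroup the first inequality. They cannot increase the second sum, since $o$ minimizes $\ell_o$.

Finally, scale $\kappa$ and $r_T$ so that each row of $\kappa$ has sum at most one, and put the missing mass on $\kappa(a,a)$. The rows are the distributions $Q_{T,a}$. ∎

### 6.2 Rounding into Faces

Fix an element $o$, a distribution $\nu$ on its star, and $\varepsilon>0$. Consider *thresholds* $s_a\ge0$ for $a\in A_o$ and *rates* $\rho_T\ge0$ for the nonfaces $T$ at $o$. Put $s_o=0$ and
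$$d_a=\varepsilon+\sum_{T\ni a}\rho_T.$$

These numbers define a random walk on the star. First draw $\tau$ uniformly from $(0,1/|D|)$. The walk stops as soon as its current value $a$ has $s_a<\tau$. In particular, it stops at $o$. Otherwise it makes one of the following jumps.

- For each nonface $T\ni a$, with probability $\rho_T/d_a$ it makes a *$T$-jump* to a value drawn from $Q_{T,a}$.
- With probability $\varepsilon/d_a$ it makes a *leak*, which is a jump to $o$.

Let $e_a$ be the expected number of jumps from $a$ when the starting value has distribution $\nu$. Leaks ensure that it is finite.

**Definition 6.8 (Schedules).** The pair $(s,\rho)$ is a *schedule* for $\nu$ if

- **(S1)** $\sum_{a\in T}s_a\ge1$ for every nonface $T$, with equality if $\rho_T>0$;
- **(S2)** $e_a\le d_a$ for every $a\in A_o$, with equality if $a$ belongs to some $T$ with $\rho_T>0$.

By (S2), the expected number of $T$-jumps from each $a\in T$ is exactly $\rho_T$, and the expected number of leaks from each value is at most $\varepsilon$. The walk ends in
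$$F=\{o\}\cup\{a\in A_o:s_a<1/|D|\},$$
and (S1) shows that $F\setminus\{o\}$ is a face.

**Lemma 6.9.** *A schedule exists for every $\nu$ and $\varepsilon>0$.*

*Proof.* Choose $M>0$ with $M>(\max\ell_o)/\gamma_T$ for every nonface $T$. Consider the box $0\le s_a\le2$, $0\le\rho_T\le M$. If $a_0,a_1,\dots$ is the walk continued until it reaches $o$, then
$$e_a=\sum_{j\ge0}\mathbb E\Bigl[[a_j=a]\cdot\min\bigl(1,\ |D|\min_{i\le j}s_{a_i}\bigr)\Bigr].$$
The leak probability is bounded away from zero on the box. So this series converges uniformly, and $e_a$ is continuous. By Brouwer's theorem, the map
$$s_a\mapsto s_a+d_a-e_a,\qquad \rho_T\mapsto\rho_T+1-\sum_{a\in T}s_a,$$
followed by coordinatewise truncation to the box, has a fixed point.

At this point $s_a>0$, since $s_a=0$ would imply $e_a=0<d_a$. Hence $e_a\le d_a$, with equality unless $s_a=2$. If $\rho_T>0$, then $\sum_{a\in T}s_a\le1$, so no $a\in T$ has $s_a=2$. This proves (S2).

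Leaks do not increase $\ell_o$. Therefore the expected decrease of $\ell_o$ during the walk is at least $\sum_T\rho_T\gamma_T$. It is also at most $\max\ell_o$, so $\rho_T<M$ for all $T$. The fixed-point condition now gives $\sum_{a\in T}s_a\ge1$, which completes (S1). ∎

Now let $f$ and $x$ be as in Theorem 6.1, and let $\mu$ be a local distribution supported on the stars of the values $x_v$. Choose a schedule for each $\mu_v$, with center $x_v$ and final set $F_v$. Run the walks of all variables with a *common* $\tau$ and otherwise independently. For a tuple $z$ of star values, let $\widehat f_C(z)$ be the expected final value of $f_C$ when the walks start at $z$. Put $\widehat f=\sum_C\widehat f_C$.

For every assignment $y$ in the stars, $\widehat f(y)$ is an average of values of $f$ on $\prod_vF_v$. Thus
$$\widehat f(y)\ge\min\{f(z):z_v\in F_v\text{ for all }v\}.\tag{5}$$

**Lemma 6.10.** *We have $\widehat f(\mu)\le f(\mu)+\varepsilon|D|\sum_C|C|(\max f_C-\min f_C)$, where $|C|$ is the arity of $C$.*

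*Proof.* For each constraint $C$ separately, draw the starting tuple from $\mu_C$. We follow the change in $f_C$ one jump at a time. The leaks contribute at most the error term in the statement. It remains to show that the total expected contribution of the other jumps is nonpositive.

**Ordering the jumps.** The *level* of a jump is the smallest threshold seen by its walk so far, including that of the value being left. Levels do not increase along a walk, and every jump has level at least $\tau$.

Perform the jumps of all variables of $C$ in order of decreasing level, keeping the order within each walk. Break ties between variables by a fixed linear order, and call the resulting sequence $+$. Breaking ties by the opposite linear order gives the sequence $-$. Both sequences have the same total change, so we may average over them.

Suppose that $v$ jumps from $a$ at level $t\le s_a$, and let $b$ be the current value of another variable $w\in C$. Thresholds always refer to the schedule of the variable in question. Then
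$$s_b\le s_a,\quad\text{with strict inequality if $w$ precedes $v$ in the tie-breaking order.}\tag{6}$$
Indeed, if $w$ has stopped, then $s_b<\tau\le t$. Suppose that it has not. If $w$ precedes $v$, its earlier jumps have level at least $t$ and its next jump has level below $t$, so $s_b<t$. If $w$ follows $v$, its earlier jumps have level above $t$ and its next jump has level at most $t$, so $s_b\le t$.

**Grouping the jumps.** Fix $v\in C$ and a nonface $T$ at $x_v$ with $\rho_T>0$. For $a\in T$, count the expected number of $T$-jumps from $a$ that $v$ makes in each context in the sequence $\pm$. These numbers sum to $\rho_T$, because $\mu_C$ has marginal $\mu_v$. Dividing by $\rho_T$ gives a distribution $\omega_a^\pm$ on contexts.

The destination of a $T$-jump from $a$ is drawn independently of its context. Hence the $T$-jumps of $v$ contribute
$$\frac{\rho_T}{2}\sum_{\pm}\sum_{a\in T}\mathbb E_{z\sim\omega_a^\pm}\bigl[f_C(Q_{T,a},z)-f_C(a,z)\bigr].\tag{7}$$

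Fix $a_1\in T$. Choose a context $z^{a_1}$ from the support of $\omega^+_{a_1}$, and choose $z^a$ from the support of $\omega^-_a$ for every other $a\in T$. Since $|T|\ge2$, both tie-breaking orders occur. Every other variable $w\in C$ precedes $v$ in one of them, so (6) and (S1) give
$$\sum_{a\in T}s_{z^a_w}<\sum_{a\in T}s_a=1.$$
By (S1) at $w$, the set $\{z_w^a:a\in T\}\setminus\{x_w\}$ is a face. Lemma 6.6 shows that the functions $u_a=f_C(\cdot,z^a)$, together with $u_{x_v}=f_C(\cdot,x)$, form a controllable family. Thus (4) applies to them.

The same holds with $+$ and $-$ interchanged. Take expectations over the contexts and average the two inequalities. This bounds (7) by
$$-\rho_T\sum_b r_T(b)\bigl(f_C(b,x)-f_C(x_v,x)\bigr).$$
When we sum over all $C\ni v$, the bracket becomes the change in $f(x)$ caused by replacing $x_v$ with $b$. This is nonnegative because $x$ is locally optimal. ∎

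### 6.3 Optimizing over Stars

We use two standard algorithmic results.

- For a semialgebraic set described by a bounded number of rational polynomials of bounded degree in a bounded number of variables, a point can be found in polynomial time if one exists. Its coordinates are algebraic numbers of bounded degree, which can be compared and approximated in polynomial time [BPR06].
- Given a strong separation oracle for a polytope with $0/1$ vertices, the ellipsoid method finds a point of the polytope or reports that it is empty, in oracle-polynomial time [GLS88, Section 6.4].

*Proof of Theorem 6.1.* We first explain how to compute the rounding. The nonfaces and the distributions $Q_{T,a}$ depend only on $\Gamma$. Fix the relative order of the thresholds and $1/|D|$. On each resulting interval for $\tau$, the stopping set is fixed. The expected jump counts and final distributions then solve nonsingular linear systems of bounded size. Hence the schedules for $\mu_v$ form a semialgebraic set of the kind above. Likewise, $\widehat f_C(z)$ is a semialgebraic function of boundedly many schedules. For rational $\mu$ and $\varepsilon$, we can therefore compute the sets $F_v$ exactly and the tables $\widehat f_C$ to polynomially many bits, in polynomial time.

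We can also minimize $f$ over $\prod_vF_v$. Values of $F_v$ in the same $\equiv_B$-class are additively equivalent, so we keep only the cheapest at $v$. By Lemma 6.6, at most $c_\Gamma$ values remain, and we call the oracle.

By binary search, it suffices to find an assignment in the stars of cost at most a given integer $\beta$, if one exists. Let $\Pi$ be the convex hull of these assignments, viewed as local distributions. Run the ellipsoid method on $\Pi$, and answer a query $\mu$ as follows.

1. If $\mu$ is not a local distribution on the stars, or if $f(\mu)>\beta$, return a violated linear constraint.
2. Otherwise, compute schedules with $\varepsilon$ small enough that Lemma 6.10 gives $\widehat f(\mu)\le\beta+\frac14$. Minimize $f$ over $\prod_vF_v$. If the minimum is at most $\beta$, stop and output a minimizer.
3. Otherwise, (5) and integrality give $\widehat f(y)\ge\beta+1$ for every assignment $y$ in the stars. Round the tables of $\widehat f$ to rational tables $\widetilde f$, with the maximum errors of the tables summing to at most $\frac14$. Return the inequality $\widetilde f\ge\beta+\frac34$. It is valid for $\Pi$, whereas $\widetilde f(\mu)\le\beta+\frac12$.

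The number $\varepsilon$ and the returned inequalities have polynomial bit length, independently of $\mu$. If the ellipsoid method reports emptiness, there is no assignment of the required cost. If it returns a point of $\Pi$, we query that point. No valid inequality cuts it off, so step 2 outputs an assignment. ∎

## 7 VCSP over All Finite-Valued Languages

### 7.1 The Algorithm

If the hard lists of some variable allow no value, the optimum is infinite. Otherwise, restrict the instance to the core, merge repeated variables within each scope, and clear denominators. This gives an instance $f$ with integer tables on $n$ variables. Let $\Lambda\ge1$ bound all values of the functions $\ell_a$. All finite data depending only on $\Gamma$ are built into the algorithm.

**Lemma 7.1.** *Given an assignment $x$, one can compute in polynomial time a function $U(y)=\sum_vu_v(y_v)$ with $u_v\in K^\circ$ and $u_v(x_v)=0<u_v(a)$ for $a\ne x_v$, such that the following holds. If $x$ is not optimal, then $(f(x)-f(y))/U(y)$ has a unique maximizer $y\ne x$. The set $\{x,y\}$ is an edge, and*
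$$f(x)-f(y)\ge\frac{f(x)-\min f}{4n\Lambda}.$$

*Proof.* Enumerate the variable-value pairs as $(v_j,a_j)$ for $j=1,2,\dots$, and put
$$U(y)=\ell_x(y)+\sum_j\delta^j\bigl(\ell_{a_j}(y_{v_j})-\ell_{a_j}(x_{v_j})\bigr).$$
For $0<\delta\le1/(2\Lambda+1)$, we have $\frac12\le u_v(a)\le2\Lambda$ whenever $a\ne x_v$.

Suppose that $y$ and $y'$ improve on $x$ by $0<\Delta\le\Delta'$ and have the same ratio. Then $\Delta U(y')-\Delta'U(y)=0$. The left side is a polynomial in $\delta$ with integer coefficients. Their absolute values are at most an easily computed bound $H$ of polynomial bit length. If we also choose $\delta<1/(H+1)$, all coefficients must vanish. Since $\ell_y$ is a sum of some of the functions $\ell_{a_j}$ at $v_j$, this gives
$$0=\ell_y(y)=\frac{\Delta}{\Delta'}\,\ell_y(y')+\Bigl(1-\frac{\Delta}{\Delta'}\Bigr)\ell_y(x).$$
Hence $y'=y$, and the maximizer is unique.

Let $\lambda$ be the maximum ratio. Then $\operatorname{argmin}(f+\lambda U)=\{x,y\}$. Comparison with an optimal assignment gives $\lambda\ge(f(x)-\min f)/(2n\Lambda)$. Finally, $f(x)-f(y)=\lambda U(y)\ge\lambda/2$. ∎

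*Proof of Theorem 1.2.* Start with any assignment $x$. Suppose that it is not optimal, let $U,y,\lambda$ be as above, and put $\Delta=f(x)-f(y)$. We show how to find a good improvement for each possible block of $\{x,y\}$.

**Nonreversing blocks.** Let $w_v\in K$ be zero on $\{x_v,y_v\}$ and positive elsewhere. For small $\varepsilon>0$, the instance $f+\lambda U-\varepsilon\sum_vw_v$ is robust, and $x$ is optimal for it. By Theorem 5.1, every local distribution $\mu$ on the sets $\Phi(x_v)$ satisfies
$$f(\mu)+\lambda U(\mu)\ge f(x)+\varepsilon\sum_vw_v(\mu_v).$$
The assignment $y$ is one of these local distributions. Thus the maximum of $(f(x)-f(\mu))/U(\mu)$ over such $\mu\ne x$ is $\lambda$. It is attained by $y$, and every maximizer is supported on the sets $\{x_v,y_v\}$.

Scaling $\mu$ by $1/U(\mu)$ turns this maximization into a linear program, which is defined without knowing $y$ or $\lambda$. Further linear programs determine which values receive positive mass in some maximizer. At $v$, these are exactly $y_v$ and possibly $x_v$. This recovers $y$ in polynomial time.

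**Reversing blocks.** Let $\gamma\ge0$ be the largest improvement obtainable by changing at most one variable of $x$. If $\gamma\ge\Delta/(2n\Lambda)$, this change is good enough. Otherwise, consider $f'=f+\gamma\ell_x$, for which $x$ is locally optimal. Theorem 6.1, applied to the block of $\{x,y\}$, gives an assignment $y'$ with
$$f(y')\le f'(y')\le f'(y)\le f(y)+\gamma n\Lambda\le f(x)-\Delta/2.$$

**Iteration.** The algorithm does not know which case applies. It computes the best single-variable change, the candidate of every reversing block, and the linear programming candidate, discarding the last if it is not well defined. It moves to the cheapest candidate if that improves on $x$, and stops otherwise.

By Lemma 7.1, each round closes at least a $1/(8n^2\Lambda^2)$ fraction of the gap to the optimum. Costs are integers, so an optimum is reached after $O(n^2\log(2+\max f-\min f))$ rounds. All oracle calls concern $f$ plus unary costs. ∎

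### 7.2 The Main Theorem

*Proof of Theorem 1.1.* The oracle instances in Theorem 1.2 have the primal graph of the input and lists of size at most $c_\Gamma$. Standard dynamic programming solves each in time $(c_\Gamma)^{\mathsf{tw}}\cdot(|I|+|\mathcal T|)^{O(1)}$. This proves item 1.

For item 2, let $g$ and $S$ witness $c_\Gamma\ge2$. If $c_\Gamma\ge3$, place $g$ on every edge of a given graph with $m$ edges. The optimum equals $m\cdot\min g$ exactly when the graph is $c_\Gamma$-colorable.

If $c_\Gamma=2$, then $S$ is a reversing edge. By Lemma 6.2, some member of $\mathcal E$ equals $[a=b]$ on $S^2$. Placing it on the edges of the graph, with large unary penalties outside $S$, encodes Max Cut.

By Lemma 3.3, all these functions can be chosen rational and replaced by fixed gadgets with rational weights. The gadgets may have core elements as arguments. Add one copy of the instance $G$ from Lemma 3.2, and replace each such argument $a$ by the variable $p_a$. Give every variable the hard lists defining its sort. Multiply the weights of $G$ by a sufficiently large number of polynomial bit length. The result is an instance of $\mathrm{VCSP}(\Gamma)$.

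This instance has an optimal assignment in the core. By the choice of weights, that assignment is optimal on $G$, where it defines a cost-preserving permutation $\sigma$. Applying $\sigma^{-1}$ to all variables preserves the cost and gives each $p_a$ the value $a$. Hence the optimum is that of the gadget instance plus a known constant.

The gadgets can be accommodated in copies of existing bags, and the boundedly many variables $p_a$ can be added to every bag. The width of the given tree or path decomposition therefore grows by an additive constant. Theorem 3.1 completes the proof. ∎

## A The Base with and without All Hard Lists

For a language containing all hard lists, the constant of [GMO+26] is the largest size $c'_\Gamma$ of a set $S$ on which $\Gamma$ expresses the cost function $[x=y]$.

**Proposition A.1.** *If $\Gamma$ is finite-valued up to lists and contains all hard lists, then $c_\Gamma=c'_\Gamma$.*

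*Proof.* Let $S$ witness $c'_\Gamma\ge2$. Each $a\in S$ uniquely minimizes $\sum_{b\in S\setminus\{a\}}[x=b]$ on $S$, so $S^*=S$. Fixing the inputs of the gadget by singleton lists gives an instance. Its auxiliary variables can therefore be confined to the core. Thus $[x=y]$ on $S$ belongs to $\mathcal E$, and $c_\Gamma\ge c'_\Gamma$.

Conversely, let a rational $g$ with minimum zero and a set $S$ witness $c_\Gamma\ge2$. Hard lists simulate both the core and its constants, so $\Gamma$ expresses $g$ on $S$. The sections $g(\cdot,a)$ give all unary costs on $S$. For $a\in S$, choose $b\in S\setminus\{a\}$. On $\{a,b\}^2$, the function $[z=z'=b]$ is a positive multiple of $g$ plus unary terms. For large $M$ and $x,y\in S$,
$$[x=y=a]=\min_{z,z'\in\{a,b\}}\bigl(Mg(x,z)+Mg(y,z')+[z=z'=b]\bigr).$$
Summing over $a$ expresses $[x=y]$ on $S$. ∎

**Example A.2.** Let $k\ge2$, and let $d$ be the path metric of the star with center $0$ and leaves $1,\dots,k$. Let $\Gamma$ consist of $d$, the unary functions $d(\cdot,a)$, and $h(x,y)=[x=y=1]$. The unary functions show that the whole domain is the core. The function
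$$2h(x,y)+d(x,1)+d(y,1),$$
restricted to $\{0,1\}^2$ by large multiples of $d(\cdot,0)+d(\cdot,1)$, has minimizers $(0,1)$ and $(1,0)$. So $c_\Gamma\ge2$.

Given two tuples, reset both to $0$ at every coordinate where they hold distinct leaves. This does not increase their total cost under $h$. For $d$, the only nontrivial case is that exactly one coordinate is reset. The other coordinate then contains at most one distinct leaf. Hence one of the two distances decreases by one, and the other increases by at most one.

This property survives sums, fixing arguments, and minimization, so it holds throughout $\mathcal E$. A binary function minimized at $(a,b)$ and $(b,a)$, for distinct leaves $a,b$, is therefore also minimized at $(0,0)$. Thus a set witnessing $c_\Gamma$ contains at most one leaf, and $c_\Gamma=2$.

Now add all hard lists. We can express $[x=0]=\min_{y\ne0}d(x,y)$. We also have $[x\ne0]=d(x,0)$ and $2[x\ne a]=d(x,a)+[x=0]$ for each leaf $a$, which gives all unary costs. In the terminology of [GMO+26], $d$ witnesses the interaction of every pair, and $h$ makes their common block reversing. By [GMO+26, Lemma 2.12], the base becomes $k+1$.

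Finally, consider an instance consisting only of $d$-constraints on a graph without isolated vertices. Every value $a$ is the unique best response at a variable whose neighbors all take the value $a$. Single-variable elimination therefore leaves all $k+1$ values, although Theorem 1.1 solves every instance over $\Gamma$ with base $2$.
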